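\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GC}{G^{\mathbb{C}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{On Stein quotients of compression semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the open compression semigroup of an irreducible Hermitian symmetric
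space $X=G/K$ of non-compact type. Miebach proved that $\Gamma\bs S$ is Stein
for every discrete subgroup $\Gamma\subset G$ acting freely on $X$ with Stein
quotient. We give a short proof whose only non-elementary analytic ingredient is
Cartan's Theorem~A. We also recover his non-Stein example from the maximum
principle.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=G/K$ be an irreducible Hermitian symmetric space of non-compact type,
realized as an open subset of its compact dual. The elements of $\GC$ which map
$\overline X$ into $X$ form an open semigroup $S$. Achab, Betten and
Kr\"otz~\cite{ABK} asked whether $\Gamma\bs S$ is Stein for every discrete
subgroup $\Gamma\subset G$, and conjectured that it is. They established
holomorphic separability in general and the Stein property for subgroups of
$\SL(2,\mathbb Z)$. Miebach~\cite{Mi} disproved the conjecture and obtained the
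following positive result.

\begin{thm*}[Miebach]
Suppose that the discrete subgroup $\Gamma\subset G$ acts freely on $X$ and that
the manifold $\Gamma\bs X$ is Stein. Then $\Gamma\bs S$ is a Stein manifold.
\end{thm*}

The proof in~\cite{Mi} passes through $\GC/K^\C$. It relies on Neeb's theorem
that $S$ is Stein~\cite{Ne}, Heinzner's complexification of compact group
actions~\cite{He}, the Tarski--Seidenberg theorem, the theorem of Matsushima and
Morimoto on fibre bundles~\cite{MM}, and the solution of the Levi problem by
Docquier and Grauert~\cite{DG}.

The proof given here needs none of these results. It has two steps. First, the
group elements which send \emph{one} base point into $X$ form, modulo $\Gamma$,
a closed submanifold $U$ of a vector bundle over $\Gamma\bs X$, so $U$ is Stein.
Second, $\Gamma\bs S$ is the intersection of a compact family of right
translates of $U$, and its holomorphic convexity follows directly from the
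definition of a hull.

The idea of fibring over $\Gamma\bs X$ comes from~\cite{Mi}. The fact that
vector bundles over Stein manifolds are Stein is classical (compare~\cite{Se});
we include its proof. The second step is a variant of the argument of Cartan and
Thullen~\cite{CT} that holomorphic hulls keep their distance from the boundary.
A related device, taking the supremum of an exhaustion function over the
translates of a compact set, is used by Wolf for cycle spaces~\cite{Wo}.

Section~1 fixes the notation and Section~2 proves the theorem. Section~3, which
is independent of that proof, treats the counterexample of~\cite{Mi}.

\section{The compression semigroup}

We work in the setting of~\cite{Mi}; see~\cite[Chapter~VIII]{Hel} for background.
Thus $G$ is a connected simple Lie group, embedded as a closed subgroup in its
universal complexification $\GC$, and $K$ is a maximal compact subgroup of $G$.
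The group $\GC$ acts holomorphically on the compact dual $Z$ of $X$, and a
compact real form $G_u\subset\GC$ is already transitive on $Z$. The Borel
embedding identifies $X$ with an open orbit $G\cdot o\subset Z$.

Being connected and complex semisimple, $\GC$ can be realized as a closed
complex subgroup of some $\SL(N,\C)$. It is then a closed complex submanifold of
the vector space $V$ of all complex $N\times N$ matrices.

\begin{defn}
With $\overline X$ denoting the closure of $X$ in $Z$, we put
\begin{equation*}
S:=\{g\in\GC;\ g(\overline X)\subset X\}
\quad\text{and}\quad
\Omega:=\{g\in\GC;\ g\cdot o\in X\}.
\end{equation*}
The set $S$ is the \emph{open compression semigroup} of $X$.
\end{defn}

Both sets are open and invariant under left multiplication by $G$. The compact
set $C:=\{u\in G_u;\ u\cdot o\in\overline X\}$ contains the identity $e$ and
satisfies $C\cdot o=\overline X$. Hence
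\begin{equation}\label{Eqn:S}
S=\{g\in\GC;\ gC\subset\Omega\}.
\end{equation}

For a compact subset $L$ of a complex manifold $M$, the \emph{hull} of $L$ in
$M$ is the closed set
\begin{equation*}
\widehat L:=\bigl\{m\in M;\ \abs{f(m)}\le\max\nolimits_L\abs f
\text{ for all }f\in\OO(M)\bigr\}.
\end{equation*}
As in~\cite{ABK}, we call $M$ \emph{Stein} if $\OO(M)$ separates points and the
hull of every compact subset is compact. Closed complex submanifolds clearly
inherit both properties. We use the following special case of Cartan's
Theorem~A, see~\cite[Chapter~VII]{Ho}.

\begin{thm}[Cartan]\label{Thm:A}
Each fibre of a holomorphic vector bundle over a Stein manifold is spanned by
the values of global holomorphic sections.
\end{thm}

\section{A direct proof of the Stein property}

Let $\Gamma\subset G$ be a discrete subgroup. Then $Y:=\Gamma\bs\GC$ is a complex
manifold on which $\GC$ acts holomorphically from the right, and $\Gamma\bs S$
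and $\Gamma\bs\Omega$ are open subsets of $Y$. We begin with the classical fact
mentioned in the introduction.

\begin{lem}\label{Lem:Bundle}
If $p\colon E\to M$ is a holomorphic vector bundle over a Stein manifold, then
$E$ is Stein.
\end{lem}

\begin{proof}
We regard holomorphic sections of $E^*$ as holomorphic functions on $E$. By
Theorem~\ref{Thm:A} they separate points in the same fibre. Points in different
fibres are separated by the functions $f\circ p$ with $f\in\OO(M)$.

Let $L\subset E$ be compact. The functions $f\circ p$ show that $p(\widehat L)$
lies in the compact set $B:=\widehat{p(L)}$. By Theorem~\ref{Thm:A} and
compactness, finitely many sections $\sigma_1,\dots,\sigma_k$ of $E^*$ span all
fibres over $B$. The continuous function $\nu:=\max_j\abs{\sigma_j}$ is then a
norm on each fibre of $E$ over $B$. Therefore
$\{v\in p^{-1}(B);\ \nu(v)\le\max_L\nu\}$ is compact, and it contains the closed
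set $\widehat L$.
\end{proof}

\begin{prop}\label{Prop:Omega}
If $\Gamma$ acts freely on $X$ and $\Gamma\bs X$ is Stein, then
$\Gamma\bs\Omega$ is Stein.
\end{prop}

\begin{proof}
Let $\Gamma$ act on $X\times V$ by $\gamma\cdot(x,v):=(\gamma\cdot x,\gamma v)$.
The action on $X$ is free, and it is proper because $K$ is compact. The action
on $V$ is linear. So $E:=\Gamma\bs(X\times V)$ is a holomorphic vector bundle
over $\Gamma\bs X$, and $E$ is Stein by Lemma~\ref{Lem:Bundle}.

The graph $\{(g\cdot o,g);\ g\in\GC\}$ is a closed complex submanifold of
$Z\times V$. Intersecting it with $X\times V$, we see that
\begin{equation*}
\Omega\to X\times V,\qquad g\mapsto(g\cdot o,g),
\end{equation*}
is a closed holomorphic embedding. Since it is $\Gamma$-equivariant, it
identifies $\Gamma\bs\Omega$ with a closed complex submanifold of $E$.
\end{proof}

The passage from $\Omega$ to $S$ rests on the next observation.

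\begin{lem}\label{Lem:Hull}
Let $U\subset Y$ be a Stein open subset and let $C\subset\GC$ be a compact set
containing $e$. Then $W:=\{y\in Y;\ yC\subset U\}$ is open and Stein.
\end{lem}

\begin{proof}
The set $W$ is open because $C$ is compact. It lies in $U$ because $e\in C$, so
$\OO(W)$ separates points.

Let $L\subset W$ be compact and let $\widehat L$ be its hull in $W$. The set
$LC$ is a compact subset of $U$, so its hull $A$ in $U$ is compact. For
$f\in\OO(U)$ and $c\in C$, the function $y\mapsto f(yc)$ is holomorphic on $W$.
Hence
\begin{equation*}
\abs{f(yc)}\le\max\nolimits_{Lc}\abs f\le\max\nolimits_{LC}\abs f
\qquad\text{for all }y\in\widehat L.
\end{equation*}
This says that $\widehat L\,C\subset A$. Consequently
\begin{equation*}
\widehat L\ \subset\ \bigcap_{c\in C}Ac^{-1}\ \subset\ \bigcap_{c\in C}Uc^{-1}
\ =\ W.
\end{equation*}
The middle set is an intersection of compact sets, hence compact. Since
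$\widehat L$ is closed in $W$, it is compact too.
\end{proof}

\begin{thm}\label{Thm:Main}
If $\Gamma$ acts freely on $X$ and $\Gamma\bs X$ is Stein, then $\Gamma\bs S$ is
Stein.
\end{thm}

\begin{proof}
By Proposition~\ref{Prop:Omega}, the open set $U:=\Gamma\bs\Omega$ is Stein.
By~\eqref{Eqn:S} and the $\Gamma$-invariance of $\Omega$, we have
$\Gamma\bs S=\{y\in Y;\ yC\subset U\}$. Now apply Lemma~\ref{Lem:Hull}.
\end{proof}

\begin{rem}
The symmetric structure of $X$ plays no role. Let a closed complex subgroup
$H\subset\SL(N,\C)$ act holomorphically and transitively on a complex manifold
$Z$, and let a discrete subgroup $\Gamma\subset H$ act freely and properly on an
open subset $X\subset Z$ with Stein quotient. The same proof shows that
$\Gamma\bs\{h\in H;\ h(D)\subset X\}$ is Stein for every non-empty compact set
$D\subset Z$. One takes $o\in D$; as the orbit map $H\to Z$ is open, there is a
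compact set $C\subset H$ with $e\in C$ and $C\cdot o=D$.
\end{rem}

\begin{ex}
\begin{enumerate}
\item The space $X$ is biholomorphic to a bounded convex domain, hence Stein.
Taking $\Gamma=\{e\}$, we find that $S$ is Stein. This case of Neeb's
theorem~\cite{Ne} is an input in~\cite{Mi}, whereas here it is a consequence.
\item Let $\Gamma\subset\SL(2,\mathbb Z)$ and let $\Gamma_0\subset\Gamma$ be the
kernel of reduction modulo $3$. Then $\Gamma_0$ acts freely on the upper
half-plane, and the quotient is an open Riemann surface, hence Stein. So
$\Gamma_0\bs S$ is Stein, and so is its quotient $\Gamma\bs S$ by the finite
group $\Gamma/\Gamma_0$. As noted in~\cite{Mi}, the theorem thus recovers the
result of~\cite{ABK} for these groups.
\end{enumerate}
\end{ex}

\section{The cocompact counterexample}

Let $G=\SL(2,\R)$ and let $X=\HH\subset\mathbb P_1$ be the upper half-plane.
Miebach proved the following statement by finding a compact Levi-flat
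hypersurface in a quotient of $\Gamma\bs SK^\C$. We keep his use of the maximum
principle, but apply it in $\Gamma\bs S$ itself.

\begin{prop}[\cite{Mi}]
If $\Gamma\bs G$ is compact, then $\Gamma\bs S$ is not holomorphically convex.
\end{prop}

\begin{proof}
Fix $\kappa\in\SL(2,\C)$ mapping $\HH$ onto the unit disc. For $z=x+iy\in\HH$
and $\lambda\in\C^*$ put
\begin{equation*}
s(z,\lambda):=\begin{pmatrix}\lambda&z/\lambda\\0&1/\lambda\end{pmatrix}\kappa,
\qquad\text{so that}\qquad
s(z,\lambda)=\begin{pmatrix}\sqrt y&x/\sqrt y\\0&1/\sqrt y\end{pmatrix}
s\bigl(i,\lambda/\sqrt y\bigr).
\end{equation*}
This element maps $\overline\HH$ onto the closed disc with centre $z$ and radius
$\abs\lambda^2$. So it lies in $S$ exactly when $r:=\abs\lambda^2/y<1$, and in
that case $\Gamma s(z,\lambda)$ belongs to
\begin{equation*}
L_r:=\bigl\{\Gamma g\,s(i,\mu);\ g\in G,\ \abs\mu^2=r\bigr\}\subset\Gamma\bs S.
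\end{equation*}
Let $0<\varepsilon<\frac12$. Since $\Gamma\bs G$ is compact, so are $L_{1/2}$
and $\bigcup_{\varepsilon\le r\le1/2}L_r$.

Take $\lambda(z):=\sqrt\varepsilon\,e^{-i(z-i)/2}$. Then
$r=\varepsilon e^{y-1}/y$ has its minimum $\varepsilon$ at $y=1$ and tends to
infinity as $y\to0$ and as $y\to\infty$. Choose $0<a<1<b$ such that
$r\le\frac12$ on $[a,b]$, with equality at both ends. The holomorphic map
$\varphi(z):=\Gamma s(z,\lambda(z))$ sends the strip $a\le y\le b$ into a compact
subset of $\Gamma\bs S$, and it sends the boundary of the strip into $L_{1/2}$.
For $f\in\OO(\Gamma\bs S)$, the function $f\circ\varphi$ is therefore bounded on
the strip, and the maximum principle for bounded holomorphic functions on a
strip gives $\abs{f(\varphi(i))}\le\max_{L_{1/2}}\abs f$. Thus the hull of
$L_{1/2}$ contains $\varphi(i)=\Gamma s(i,\sqrt\varepsilon)$ for every
$\varepsilon\in(0,\frac12)$.

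The hyperbolic distance between $g\cdot0$ and $g\cdot\infty$, for $g\in S$,
defines a positive continuous function on $\Gamma\bs S$. Its value at
$\Gamma s(i,\sqrt\varepsilon)$ tends to $0$ with $\varepsilon$. Hence the hull
of $L_{1/2}$ is not compact.
\end{proof}

\end{document}
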